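\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{{}^\smallfrown}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Borel maps and zero-dimensional compacta]{Borel maps, calibrated $\sigma$-ideals and zero-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a calibrated $\sigma$-ideal on a compactum and let $f$ be a Borel map from a set not in $I$ to a compactum $Y$. Pol and Zakrzewski gave three conditions under which $f^{-1}(C)\notin I$ for some small compactum $C\sub Y$. In particular, $C$ can be zero-dimensional if $Y$ is countable-dimensional. We prove a necessary and sufficient condition that contains all three results, and we determine all compacta $Y$ for which $C$ can be zero-dimensional. For the $\sigma$-ideal generated by the finite-dimensional subsets of a strongly Henderson compactum, the admissible $Y$ are exactly those satisfying the selection principle $\mathsf S_1(\OO_{\mathsf{kfd}},\OO)$.

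Two compacta with countable-dimensional components show that these two classes differ from each other and from the class of $C$-compacta.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the scope of a theorem of Pol and Zakrzewski \cite[Theorem 1.1]{PZ}. That theorem continues work of Sabok and Zapletal \cite{SZ}, Zapletal \cite{Z} and Pol \cite{P2}. It was used to show that the forcing introduced in \cite{Z} depends on the underlying compactum.

For a compactum (a compact metrizable space) $X$, we write $Bor(X)$ for its Borel sets and $K(X)$ for the space of its compact subsets with the Vietoris topology. All our $\sigma$-ideals are generated by compact sets. Thus a {\sl $\sigma$-ideal on $X$} consists of the Borel sets covered by countably many members of a given family of compacta. A $\sigma$-ideal $I$ is {\sl calibrated} \cite{KLW} if, for every compact $K\notin I$ and every $\sigma$-compact $F\in I$, the set $K\setminus F$ contains a compactum not in $I$.

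In \cite{PZ}, the compacta $X$ and $Y$ have no isolated points, $I$ is a calibrated $\sigma$-ideal on $X$ containing the singletons, and $f:B\to Y$ is a Borel map with $B\in Bor(X)\setminus I$. The theorem provides a compactum $C\sub Y$ with $f^{-1}(C)\notin I$ which is, as one prefers,
\begin{enumerate}
\item[(i)] meager,
\item[(ii)] zero-dimensional, provided that $Y$ is countable-dimensional,
\item[(iii)] of finite measure, for a given $\sigma$-finite nonatomic Borel measure.
\end{enumerate}

Call $\varphi:K(Y)\to[0,\infty]$ a {\sl $G_\delta$-submeasure} if it is monotone and finitely subadditive, $\varphi(\emptyset)=0$, and each set $\{C:\varphi(C)\le a\}$ is $G_\delta$ in $K(Y)$. The $\sigma$-finite Borel measures and the Hausdorff measures are examples. So are the indicator functions of ``$C$ has nonempty interior'' and of ``$\dim C>0$''. For $R\sub X\times Y$, we denote images and preimages under the relation $R$ by $R[L]$ and $R^{-1}[C]$.

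Our first result replaces (i)--(iii) by a single criterion. Its part (A) does not assume calibration.

\begin{theorem}\label{criterion}
Let $\varphi$ be a $G_\delta$-submeasure on a compactum $Y$.

{\bf (A)} For any $\sigma$-ideal $I$ on a compactum $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every Borel map $f:B\to Y$ with $B\in Bor(X)\setminus I$ and every $\eps>0$, there is $C\in K(Y)$ with $\varphi(C)<\eps$ and $f^{-1}(C)\notin I$;
\item[(b)] for every compact $R\sub X\times Y$ with $R^{-1}[Y]\notin I$ and every $\eps>0$, there is $C\in K(Y)$ with $\varphi(C)<\eps$ and $R^{-1}[C]\notin I$.
\end{enumerate}

{\bf (B)} Condition {\rm(a)} holds for all calibrated $\sigma$-ideals on all compacta if and only if $Y$ belongs to every calibrated $\sigma$-ideal on $Y$ that contains $\{C\in K(Y):\varphi(C)<\eps\}$ for some $\eps>0$.
\end{theorem}

Neither subadditivity nor the $G_\delta$ condition can be omitted, cf.\ Section \ref{hyp}.

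To describe the range of (ii), let $\R_0$ be the class of zero-dimensional compacta, the empty one included. For an ordinal $\alpha>0$, let $\R_\alpha$ consist of the compacta that are countable unions of $G_\delta$-sets all of whose compact subsets belong to $\bigcup_{\beta<\alpha}\R_\beta$. We call a compactum {\sl reducible} if it belongs to some $\R_\alpha$.

\begin{theorem}\label{range}
For a compactum $Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every calibrated $\sigma$-ideal $I$ on a compactum $X$ and every Borel map $f:B\to Y$ with $B\in Bor(X)\setminus I$, there is a zero-dimensional compactum $C\sub Y$ with $f^{-1}(C)\notin I$;
\item[(b)] $Y$ is reducible.
\end{enumerate}
\end{theorem}

Countable-dimensional compacta belong to $\R_1$. So does Pol's compactum \cite{P1}, which is not countable-dimensional but is the union of a totally disconnected $G_\delta$-set and a countable-dimensional set.

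\smallskip

In \cite{PZ}, statement (ii) is applied to the $\sigma$-ideal $I_X(dim)$ generated by the finite-dimensional subcompacta of a {\sl Henderson compactum} $X$. This is an infinite-dimensional compactum without one-dimensional subcompacta, and $I_X(dim)$ is then calibrated, cf.\ \cite{Z}, \cite[Section 7.1]{PZ}.

Recall that a compactum is {\sl strongly infinite-dimensional} if it has pairs $(A_n,B_n)$, $n\in\N$, of disjoint closed sets such that any partitions between $A_n$ and $B_n$ have a common point. Following \cite{Ki}, we call $X$ {\sl strongly Henderson} if $\dim X>0$ and all its subcompacta of positive dimension are strongly infinite-dimensional. Such compacta exist \cite{Ru}. For them, the range of (ii) is given by a covering property.

A family of open subsets of $Y$ is a {\sl $0$-cover} if every zero-dimensional compactum in $Y$ lies in one of its members. We say that $Y$ has {\sl property} (S) if from any $0$-covers $\U_0,\U_1,\ldots$ one can select $U_n\in\U_n$ with $Y=\bigcup_nU_n$. This is equivalent to the property $\mathsf S_1(\OO_{\mathsf{kfd}},\OO)$ studied by Babinkostova and Scheepers \cite{BS2}, cf.\ Section \ref{selection}.

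\begin{theorem}\label{henderson}
Let $X$ be a strongly Henderson compactum. For a compactum $Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every Borel map $f:B\to Y$ with $B\in Bor(X)\setminus I_X(dim)$, there is a zero-dimensional compactum $C\sub Y$ with $f^{-1}(C)\notin I_X(dim)$;
\item[(b)] $Y$ has property {\rm(S)};
\item[(c)] there is no Borel map $f:[0,1]^\N\to Y$ such that $\overline{f^{-1}(C)}$ is zero-dimensional for every zero-dimensional compactum $C\sub Y$.
\end{enumerate}
\end{theorem}

A compactum has {\sl property $C$} if for any open covers $\mathcal W_n$ there are disjoint open families $\mathcal V_n$, refining $\mathcal W_n$, which together cover it. We have
\[
\text{countable-dimensional}\ \Longrightarrow\ \text{reducible}\ \Longrightarrow\ \text{(S)}\ \Longrightarrow\ \text{property }C,
\]
and a reducible compactum contains no Henderson compactum. One might expect that (ii) holds for all $C$-compacta, or that Henderson subcompacta are the only obstruction, or that Theorems \ref{range} and \ref{henderson} describe the same class. All three expectations are false.

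\begin{theorem}\label{examples}
There are $C$-compacta $Y_1$ and $Y_2$, containing no Henderson compacta, such that
\begin{enumerate}
\item[(i)] each component of $Y_1$ is locally finite-dimensional at all but at most one of its points, and $Y_1$ has property {\rm(S)} but is not reducible;
\item[(ii)] each component of $Y_2$ has large transfinite dimension $\operatorname{Ind}\le\omega$, and $Y_2$ does not have property {\rm(S)}.
\end{enumerate}
\end{theorem}

Thus none of the implications above can be reversed. The examples are close to the positive results, since a compactum with finite-dimensional components is countable-dimensional. By Theorem \ref{henderson}, some Borel map from the Hilbert cube to $Y_2$ pulls all zero-dimensional compacta back to sets with zero-dimensional closures.

\smallskip

After the preliminaries in Section \ref{prelim}, we prove Theorem \ref{criterion} in Section \ref{proof1}. We use Solecki's theorem \cite{So} and a simplified form of the Hurewicz systems of \cite{PZ}. Theorems \ref{range} and \ref{henderson} are proved in Section \ref{proof2}, and Theorem \ref{examples} in Sections \ref{cuts}--\ref{second}.

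Both examples are families of compacta indexed by a Cantor set which codes the sets to be avoided. This idea comes from Rubin, Schori and Walsh \cite{RSW} and also underlies \cite{P1}. The members of the families are built by priority arguments. The first of these adapts the proof of the hyperimmune-free basis theorem \cite{JS}, cf.\ also \cite{D}. Computability theory was applied to Pol's compactum and to Zapletal's forcing in \cite{KP} and \cite{Ki}. No knowledge of that theory is needed here.

\section{Preliminaries}\label{prelim}

We let $\N=\{0,1,\ldots\}$ and $Q=[0,1]^\N$, with the metric $\sum_i2^{-i}|y_i-y_i'|$. The projection of $Q$ onto the first $s$ coordinates is $\pi_s$. For $F\sub T\times Q$ and $t\in T$, we write $F_t=\{y:(t,y)\in F\}$.

We use the following standard facts about subsets of compacta, cf.\ \cite{E}.
\begin{enumerate}
\item[(D1)] A countable union of closed sets of dimension $\le d$ has dimension $\le d$. Every zero-dimensional set lies in a zero-dimensional $G_\delta$-set.
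\item[(D2)] Let $A,B$ be disjoint closed sets, and let $F_1,\ldots,F_m$ be closed sets with $\dim F_i\le d_i$, where $d_i\in\N$. Then there is an open $V\supseteq A$ with $\overline V\cap B=\emptyset$ and $\dim(F_i\cap\partial V)\le d_i-1$ for all $i$.
\item[(D3)] Let $T$ be a zero-dimensional compactum, $K\sub T\times Q$ compact, and $S\sub T$. If $\dim K_t\le d$ for all $t\in S$, then $\dim(K\cap(S\times Q))\le d$.
\item[(D4)] If $K\sub Q$ is compact and $\dim\pi_s(K)\le d$ for infinitely many $s$, then $\dim K\le d$.
\item[(D5)] The compacta of dimension $\le d$ form a $G_\delta$-set in $K(X)$.
\end{enumerate}
For (D2), remove from each $F_i$ a zero-dimensional $F_\sigma$-set so that the rest has dimension $\le d_i-1$, and let $\partial V$ miss the union of the removed sets.

A family of compacta is {\sl hereditary} if it is closed under taking compact subsets. It is well known, cf.\ \cite{MZ}, that
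\begin{enumerate}
\item[(H)] every hereditary $G_\delta$-set in $K(X)$ is a countable intersection of hereditary open sets.
\end{enumerate}
Indeed, if $\OO$ is open, then $\{K:K(K)\sub\OO\}$ is open and hereditary, and it contains every hereditary subfamily of $\OO$.

A nonempty hereditary family $\A\sub K(X)$ is a {\sl calibrated family} if it has the following property: whenever $K$ is compact, $K_0,K_1,\ldots\in\A$, and all compact subsets of $K\setminus\bigcup_nK_n$ are in $\A$, then $K\in\A$. These are exactly the families $I\cap K(X)$, where $I$ is a calibrated $\sigma$-ideal. We allow $X\in\A$.

Part (A) of the next lemma is known, cf.\ \cite{KLW}. Part (B) isolates an argument used in \cite[Sections 3--5]{PZ}.

\begin{lemma}\label{basic}
Let $X$ and $Y$ be compacta, and let $\A\sub K(X)$ be a calibrated family.

{\bf (A)} If a compactum $K\sub X$ is a countable union of $G_\delta$-sets all of whose compact subsets are in $\A$, then $K\in\A$.

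{\bf (B)} If $R\sub X\times Y$ is compact, then $\{C\in K(Y):R^{-1}[C]\in\A\}$ is a calibrated family.

{\bf (C)} Let $\U_n$, $n\in\N$, be nonempty families of open sets in $X$. For $M\sub\N$, call $\bigcup_{n\in M}U_n$ an {\sl $M$-set} if $U_n\in\U_n$ for each $n\in M$. The compacta which lie in some $M$-set for every infinite $M$ form a calibrated family.
\end{lemma}

\begin{proof}
(A) Let $K=\bigcup_nG_n$ be the given decomposition, and suppose that $K_0=K\notin\A$. Given a compactum $K_n\sub K$ not in $\A$, write $K_n\setminus G_n$ as a countable union of compacta. By calibration, one of them is not in $\A$. Call it $K_{n+1}$. Then $\bigcap_nK_n$ is nonempty and misses every $G_n$, which is impossible.

(B) Suppose that $R^{-1}[C]\notin\A$ and $R^{-1}[C_n]\in\A$ for all $n$. Take a compactum $L\sub R^{-1}[C]\setminus\bigcup_nR^{-1}[C_n]$ not in $\A$. The compactum $C'=C\cap R[L]$ misses every $C_n$, and $L\sub R^{-1}[C']$.

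(C) Let $K$ and $K_n$ be as in the definition of a calibrated family. Split an infinite set $M$ into infinite sets $M_*,M_0,M_1,\ldots$. Cover $K_n$ by an $M_n$-set $W_n$, and then cover the compactum $K\setminus\bigcup_nW_n$ by an $M_*$-set.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{proof1}

A compact set $R\sub X\times Y$ contains the graph of a Borel map $f:R^{-1}[Y]\to Y$. For example, embed $Y$ in $Q$ and take the lexicographically least point of each section. Since $f^{-1}(C)\sub R^{-1}[C]$, condition (a) implies (b).

Now assume (b), and let $f$ and $\eps$ be as in (a). Let $p$ and $q$ be the projections of $X\times Y$ onto $X$ and $Y$. Solecki's theorem \cite[Theorem 1]{So} says that if an analytic set cannot be covered by countably many members of a family of closed sets, then it has a $G_\delta$-subset with the same property. Apply it to the graph of $f$ and the family of compacta $L$ with $p(L)\in I$. From the resulting $G_\delta$-set, remove all relatively open subsets that can be so covered. This gives a nonempty $G_\delta$-subset $G$ of the graph, none of whose nonempty relatively open subsets can be so covered.

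Let $Z=\overline G$, and write $G=\bigcap_nG_n$, where the sets $G_n$ are decreasing, open and dense in $Z$. Then
\begin{enumerate}
\item[(1)] for each $\delta>0$, every nonempty open set $V$ in $Z$ contains a compactum $L$ with $p(L)\notin I$ and $\varphi(q(L))<\delta$.
\end{enumerate}
Indeed, let $R\sub V$ be the closure of a nonempty open set in $Z$. Then $p(R)\notin I$, and we can take $L=R\cap(X\times C)$, with $C$ given by (b).

Let $a=\eps/2$. By (H), $\{C:\varphi(C)\le a\}=\bigcap_n\OO_n$, where the families $\OO_n$ are open and hereditary. We shall choose nonempty compacta $L_0\sub L_1\sub\ldots$ in $Z$ and open sets $Y=W_{-1}\supseteq W_0\supseteq W_1\supseteq\ldots$ such that
\begin{enumerate}
\item[(2)] $\varphi(q(L_n))<a$, \ $q(L_n)\sub W_n$ \ and \ $\overline{W_n}\in\OO_n$.
\end{enumerate}

Take $L_0$ from (1). Suppose that $L_n$ is defined, $\varphi(q(L_n))<a$ and $q(L_n)\sub W_{n-1}$. Since $q(L_n)\in\OO_n$, a sufficiently small neighbourhood $W_n\sub W_{n-1}$ of $q(L_n)$ satisfies (2). Cover $L_n$ by finitely many nonempty open subsets $V$ of $Z\cap q^{-1}(W_n)$, each of diameter less than $2^{-n}$. By (1), each $V\cap G_n$ contains a compactum $L_V$ with $p(L_V)\notin I$. We choose the numbers $\varphi(q(L_V))$ so small that $L_{n+1}=L_n\cup\bigcup_VL_V$ satisfies $\varphi(q(L_{n+1}))<a$. This completes the inductive step.

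Let $L=\overline{\bigcup_nL_n}$ and $C=q(L)$. Then $C\sub\overline{W_n}$ for every $n$, so $\varphi(C)\le a<\eps$. Moreover,
\begin{enumerate}
\item[(3)] every nonempty open subset of $L$ contains, for all large $n$, a compactum lying in $G_n$ whose projection to $X$ is not in $I$.
\end{enumerate}
In particular, $G\cap L$ is a dense $G_\delta$-set in $L$.

Suppose that $f^{-1}(C)$ is covered by compacta $K_j\in I$, $j\in\N$. Since $p(G\cap L)\sub f^{-1}(C)$, the Baire theorem gives $j$ such that $L\cap p^{-1}(K_j)$ has nonempty interior in $L$. This contradicts (3). Thus $f^{-1}(C)\notin I$, and (A) is proved.

\smallskip

The condition in (B) is necessary, as the identity map of $Y$ shows. Conversely, assume this condition. Let $I$ be calibrated, and let $R$ and $\eps$ be as in (b). By Lemma \ref{basic}(B), the compacta $C$ with $R^{-1}[C]\in I$ form a calibrated family. This family does not contain $Y$, so it omits some $C$ with $\varphi(C)<\eps$. Hence (b) holds, and so does (a). \qed

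\medskip

Statements (i) and (iii) of \cite{PZ} follow at once from (B). For (i), remove from $Y$ a countable dense set, and note that every compactum in what remains is nowhere dense. For (iii), remove countably many compacta of measure less than $\eps$ that cover almost all of $Y$, and note that every compactum in what remains is null.

\section{Proofs of Theorems \ref{range} and \ref{henderson}}\label{proof2}

\begin{lemma}\label{hull}
The reducible subcompacta of a compactum $Y$ form the smallest calibrated family in $Y$ that contains all zero-dimensional compacta.
\end{lemma}

\begin{proof}
Each class $\R_\alpha$ is hereditary. Suppose that the compacta $K_n$, and all compact subsets of $K\setminus\bigcup_nK_n$, are reducible. Then the $G_\delta$-sets $K\cap K_n$ and $K\setminus\bigcup_nK_n$ show that $K\in\R_\alpha$ for all large $\alpha$. So the family is calibrated. Its minimality follows from Lemma \ref{basic}(A) by induction on $\alpha$.
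\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $\varphi(C)=0$ if $C$ is zero-dimensional, and $\varphi(C)=1$ otherwise. By (D1) and (D5), this is a $G_\delta$-submeasure. Apply Theorem \ref{criterion}(B) and Lemma \ref{hull}.
\end{proof}

If $Y$ is not reducible, then neither is its perfect kernel $X$. Hence (a) fails for the inclusion $X\to Y$ and a calibrated $\sigma$-ideal containing the singletons. So the restrictions on $X$ and $I$ made in \cite{PZ} do not enlarge the range.

Lemmas \ref{basic}(C) and \ref{hull} also give the following fact.
\begin{enumerate}
\item[(R)] Given $0$-covers $\U_n$ of $Y$ and an infinite $M\sub\N$, every reducible subcompactum of $Y$ lies in an $M$-set.
\end{enumerate}
In particular, reducible compacta have property (S).

\begin{proof}[Proof of Theorem \ref{henderson}]
By (D1), the compacta in $I_X(dim)$ are exactly the zero-dimensional ones.

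(b)$\Rightarrow$(a). We use Theorem \ref{criterion}(A), with $\varphi$ as above. Suppose that $R\sub X\times Y$ is compact, that $K=R^{-1}[Y]$ has positive dimension, and that $R^{-1}[C]$ is zero-dimensional for every zero-dimensional compactum $C$. Let the pairs $(A_n,B_n)$ witness that $K$ is strongly infinite-dimensional. Put
\[
\U_n=\{Y\setminus R[L]: L\text{ is a partition in $K$ between $A_n$ and $B_n$}\}.
\]
If $C$ is zero-dimensional, then some such $L$ misses $R^{-1}[C]$, by (D2). So $\U_n$ is a $0$-cover. Property (S) gives partitions $L_n$ with $\bigcap_nR[L_n]=\emptyset$. However, there is $x\in\bigcap_nL_n$, and $R[\{x\}]\ne\emptyset$ because $x\in K$. This is a contradiction.

(a)$\Rightarrow$(c). Embed $X$ in $Q$. The restriction to $X$ of a map as in (c) would violate (a).

(c)$\Rightarrow$(b). Let the $0$-covers $\U_n$ witness the failure of (S). Since $K(Y)$ has a countable base, we may assume that $\U_n=\{U_{n,k}:k\in\N\}$. List as $(j_n,J_n)$ all pairs consisting of a natural number and a nonempty rational open interval in $[0,1]$. For each $n$, choose pairwise disjoint nonempty open intervals $J_{n,k}\sub J_n$, $k\in\N$. The set
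\[
R=\{(x,y)\in Q\times Y:\ y\notin U_{n,k}\text{ whenever }x_{j_n}\in J_{n,k}\}
\]
is compact. A point $x\in Q$ excludes at most one member of each $\U_n$, and such a selection does not cover $Y$. Hence $R^{-1}[Y]=Q$.

Let $C\sub Y$ be a zero-dimensional compactum. For each $n$ there is $k$ with $C\sub U_{n,k}$, and then the $j_n$-th projection of $R^{-1}[C]$ misses $J_{n,k}$. So all coordinate projections of the compactum $R^{-1}[C]$ are nowhere dense, and $R^{-1}[C]$ is zero-dimensional. Any Borel map $Q\to Y$ whose graph lies in $R$ now violates (c).
\end{proof}

\section{Cutting the Hilbert cube}\label{cuts}

This section describes the scheme common to both examples.

\subsection{Parameters}\label{param}
Let $\Delta=2^{\N\times\N}$ and $T=\Delta^\N$. Fix a base $(\Omega_i)_{i\in\N}$ of $T\times Q$, and define compacta
\[
F_{n,k}=\{(t,y)\in T\times Q:\ (t,y)\notin\Omega_i\text{ whenever }t_n(k,i)=1\}.
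\]
The {\sl code} of a sequence $(K_k)_{k\in\N}$ of compacta in $T\times Q$ is the point $z\in\Delta$ such that $z(k,i)=1$ exactly when $\Omega_i\cap K_k=\emptyset$. If $t_n=z$, then $(F_{n,k})_t=(K_k)_t$ for all $k$.

An {\sl $s$-cylinder} is a set $\pi_s^{-1}(E)$ with $E\sub[0,1]^s$. Fix a refining sequence of finite clopen partitions of $T$ with mesh tending to $0$. Let $[t]_s$ be the member of the $s$-th partition containing $t$. For a compactum $F\sub T\times Q$, let
\[
F^s_t=\pi_s^{-1}\Bigl(\pi_s\Bigl(\bigcup\{F_{t'}:t'\in[t]_s\}\Bigr)\Bigr).
\]
This is a compact $s$-cylinder that depends on $t$ only through $[t]_s$. As $s\to\infty$, the sets $F^s_t$ decrease to $F_t$.

\subsection{Configurations}
Let $H_v=\{y\in Q:y_v=0\}$ and $H'_v=\{y\in Q:y_v=1\}$. A {\sl $v$-wall} is a set $(\overline V\cup H_v)\setminus V$, where $V\sub Q$ is open and $\overline V\cap H_v'=\emptyset$. In particular, $H_v$ is a $v$-wall.

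A compactum $Z\sub Q$ is {\sl $v$-split} if it is the union of disjoint compacta $Z'$ and $Z''$ with $Z'\cap H'_v=Z''\cap H_v=\emptyset$. If $Z$ is an $s$-cylinder, then so are $Z'$ and $Z''$, because $\pi_s$ has connected fibers. A zero-dimensional compactum is $v$-split, and so is every compactum in a sufficiently small neighbourhood of it. Hence
\begin{enumerate}
\item[(Z)] if compacta $Z^s$ decrease to a zero-dimensional set and $v$ is fixed, then $Z^s$ is $v$-split for all large $s$.
\end{enumerate}

An {\sl $s$-configuration} consists of a set $A\sub\{0,\ldots,s-1\}$ of {\sl free} coordinates, open $s$-cylinders $O_v$ for $v\in A$, and compact $s$-cylinders $L_v$ for $v<s$. Its {\sl body} is $P=\bigcap_{v<s}L_v$. We require that
\begin{enumerate}
\item[(C1)] $L_v=H_v\cup(Q\setminus O_v)$ for $v\in A$, and $L_v$ is a $v$-wall for $v\notin A$;
\item[(C2)] $\dim\pi_s(P_E)\le|A\setminus E|$ for all $E\sub A$, where $P_E=P\cap\bigcap_{v\in E}H_v$.
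\end{enumerate}
Thus a free coordinate $v$ vanishes on $P\cap O_v$. There is a unique $0$-configuration, and its body is $Q$.

\begin{lemma}\label{config}
Consider an $s$-configuration with body $P$.

{\bf (A)} $P\ne\emptyset$.

{\bf (B)} If $K\sub P$ is compact and $K\sub O_v$ for all but at most $d$ free coordinates $v$, then $\dim\pi_s(K)\le d$.

{\bf (C)} Let $O_s$ be an open $s$-cylinder. Adding $s$ as a free coordinate, with this set $O_s$, gives an $(s+1)$-configuration.

{\bf (D)} Let $v\in A$, and let $Z$ be a $v$-split compact $s$-cylinder disjoint from $\overline{O_v}$. Then there is a $v$-wall $L\sub L_v\setminus Z$ such that replacing $L_v$ by $L$, and $A$ by $A\setminus\{v\}$, gives an $s$-configuration.
\end{lemma}

\begin{proof}
(A) Each $L_v$ contains a wall $(\overline{V_v}\cup H_v)\setminus V_v$. The function
\[
g_v(y)=\dist(y,Q\setminus V_v)-\dist(y,\overline{V_v}\cup H_v)
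\]
is nonnegative on $H_v$ and nonpositive on $H'_v$. At each point one of the two distances is zero, so the zeros of $g_v$ lie in the wall. By the Poincar\'e--Miranda theorem, the functions $g_v$, $v<s$, have a common zero in $[0,1]^s\times\{0\}^{\N\setminus s}$.

(B) We have $K\sub P_E$ for $E=\{v\in A:K\sub O_v\}$.

(C) If $s\in E$, the projection to be estimated in (C2) lies in $\pi_s(P_{E\setminus\{s\}})\times\{0\}$. Otherwise it lies in $\pi_s(P_E)\times[0,1]$.

(D) Let $Z=Z'\cup Z''$ be a splitting. Apply (D2) in $[0,1]^s$. We get an open $s$-cylinder $V\supseteq Z'$ whose closure misses $Z''\cup H'_v\cup\overline{O_v}$, such that
\[
\dim\pi_s(P_E\cap\partial V)\le|A\setminus E|-1\quad\text{for all }E\sub A\setminus\{v\}.
\]
The wall $L=(\overline V\cup H_v)\setminus V$ lies in $L_v$ and misses $Z$. Finally,
\[
P_E\cap L\sub(P_E\cap\partial V)\cup P_{E\cup\{v\}},
\]
so (C2) is preserved by (D1).
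\end{proof}

We call the operation in (D) {\sl cutting $v$ against $Z$}. The wall is chosen by a rule fixed once and for all, depending only on the configuration, $v$ and $Z$. Any free coordinate can be cut against $\emptyset$.

\subsection{The resulting compactum}
For each $t\in T$ we shall carry out a construction in stages $s=0,1,\ldots$. Stage $s$ starts with an $s$-configuration, makes finitely many cuts, and then adds the free coordinate $s$. Everything done up to and including stage $s$ will depend only on $[t]_s$.

Let $P^s(t)$ be the body at the start of stage $s$. These nonempty compacta decrease with $s$, and each is a locally constant function of $t$. Therefore
\[
Y=\bigcap_s\{(t,y)\in T\times Q:y\in P^s(t)\}
\]
is a compactum whose sections $Y_t=\bigcap_sP^s(t)$ are all nonempty.

In both examples the sections will be countable-dimensional. This already gives the first assertion of Theorem \ref{examples}.

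\begin{lemma}\label{sections}
A compactum $Y\sub T\times Q$ with countable-dimensional sections has property $C$ and contains no Henderson compactum.
\end{lemma}

\begin{proof}
Let $\mathcal W_n$ be open covers of $Y$. For $t\in T$, write $\{t\}\times Y_t$ as a union of zero-dimensional sets $Z_n$. Cover $Z_n$ by a disjoint family of open subsets of $Y$ refining $\mathcal W_n$. Together these families cover $Y\cap(S\times Q)$ for some clopen neighbourhood $S$ of $t$. Partition $T$ into finitely many clopen sets, each contained in such a neighbourhood. Restrict the corresponding families to the pieces and, for each $n$, take their union. This proves property $C$.

A compactum of positive dimension in $Y$ contains a nondegenerate continuum. This continuum lies in a section, so it is reducible. A Henderson compactum, however, has no reducible subcompacta of positive dimension, by Lemma \ref{hull}, because its zero-dimensional subcompacta form a calibrated family.
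\end{proof}

\section{Proof of Theorem \ref{examples} {\rm(i)}}\label{first}

\subsection{The construction}
For each $n$, cover $Q$ by closed sets $Q_{n,k}$, $k\in\N$, of diameter at most $2^{-n}$. Put
\[
\Phi_{2n,k}=T\times Q_{n,k},\qquad \Phi_{2n+1,k}=F_{n,k}.
\]
A {\sl node} is a finite sequence $\sigma$ of elements of $\N\cup\{\infty\}$, and $|\sigma|$ is its length. Define compacta $D(\sigma)$ by
\[
D(\emptyset)=T\times Q,\qquad D(\sigma\cc k)=D(\sigma)\cap\Phi_{|\sigma|,k},\qquad D(\sigma\cc\infty)=D(\sigma).
\]

Fix $t\in T$. Each node $\sigma$ has a counter $k(\sigma)$, initially $0$. Each coordinate $v$ will be assigned to a node $\sigma_v$ when it is added. Stage $s$ has two steps. Throughout, $P$ denotes the current body.

\smallskip

{\sl Step 1.} As long as there is a free $v$ for which $P\cap D(\sigma_v)^s_t$ is $v$-split, cut the least such $v$ against this set.

When no such $v$ remains, call a node $\sigma$ {\sl exhausted} if $P\cap D(\sigma)^s_t=\emptyset$. An exhausted node stays exhausted, and its extensions are exhausted too. Since $\emptyset$ is $v$-split, no free coordinate is assigned to an exhausted node at this moment.

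\smallskip

{\sl Step 2.} Visit nodes along a path starting at $\emptyset$. Suppose that the current node $\sigma$ was visited at an earlier stage. If $\sigma\cc k(\sigma)$ is not exhausted, move to it. Otherwise increase $k(\sigma)$ by one and move to $\sigma\cc\infty$. Stop at the first node not visited before, and call it $\sigma_s$. Add the free coordinate $s$ with
\[
O_s=\{y\in Q:\dist(y,D(\sigma_s)^s_t)>2^{-s}\}.
\]

The path is finite, because only finitely many nodes were visited earlier. The set $O_s$ is an open $s$-cylinder. Its closure misses $D(\sigma_s)^{s'}_t$ for all $s'\ge s$, so the cuts in Step 1 are permitted by Lemma \ref{config}(D). Let $Y=Y_1$ be the resulting compactum.

\subsection{The sections}
Define an infinite sequence $\rho_t$ recursively. If $\sigma=\rho_t|n$, let $\rho_t(n)$ be the least $k\in\N$ with $Y_t\cap D(\sigma\cc k)_t\ne\emptyset$, or $\infty$ if there is no such $k$. We call the initial segments of $\rho_t$ {\sl true}. By induction,
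\begin{enumerate}
\item[(1)] $Y_t\cap D(\sigma)_t\neq\emptyset$ for every true $\sigma$.
\end{enumerate}
Consequently, the terms $\rho_t(2n)$ are finite, and $\bigcap_nD(\rho_t|n)_t$ consists of a single point $m_t\in Y_t$.

By compactness, a node $\sigma$ becomes exhausted if and only if $Y_t\cap D(\sigma)_t=\emptyset$. Suppose that $\sigma=\rho_t|n$ is visited infinitely often. If $\rho_t(n)=k\in\N$, then the counter of $\sigma$ reaches $k$ and stays there. If $\rho_t(n)=\infty$, then the counter increases infinitely often. Hence, by induction, every true node is visited infinitely often. Moreover, for $\sigma=\rho_t|n$,
\begin{enumerate}
\item[(2)] if $\rho_t(n)\in\N$, then there are only finitely many stages at which a node $\sigma\cc a$ with $a\neq\rho_t(n)$ is visited;
\item[(3)] whenever $\sigma\cc\infty$ is visited, all previously visited nodes $\sigma\cc l$, $l\in\N$, are exhausted.
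\end{enumerate}

\begin{claim}\label{true}
Let $\tau$ be a true node. Then $\dim(Y_t\cap D(\tau)_t)>0$, and every compactum $K\sub Y_t\setminus D(\tau)_t$ is finite-dimensional.
\end{claim}

\begin{proof}
The node $\tau$ is $\sigma_v$ for some $v$. This coordinate is never cut, since a cut would exhaust $\tau$, contrary to (1). So at every later stage $s$, after Step 1, the set $P\cap D(\tau)^s_t$ is not $v$-split. These sets decrease to $Y_t\cap D(\tau)_t$, and (Z) gives the first assertion.

For all large $s$ we have $\dist(K,D(\tau)_t^s)>2^{-s}$. Hence $K\sub O_v$ for all but finitely many $v$ with $\sigma_v\supseteq\tau$. Let $N$ consist of
\begin{itemize}
\item these finitely many exceptions,
\item the coordinates $v$ with $\sigma_v\sub\tau$,
\item the coordinates $v$ such that $\sigma_v$ branches off $\tau$ at a place where $\tau$ has a finite term.
\end{itemize}
Each node receives at most one coordinate, so (2) shows that $N$ is finite.

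Consider a stage $s$ at which $\tau$ is visited, and the configuration after Step 1. By (3), no free coordinate is assigned to a node branching off $\tau$ at a place where $\tau$ has the term $\infty$. Thus $K\sub O_v$ for every free $v\notin N$. Lemma \ref{config}(B) gives $\dim\pi_s(K)\le|N|$. There are infinitely many such stages, so $\dim K\le|N|$ by (D4).
\end{proof}

Every compactum in $Y_t\setminus\{m_t\}$ misses $D(\tau)_t$ for some true $\tau$. Therefore
\begin{enumerate}
\item[(4)] all compact subsets of $Y_t\setminus\{m_t\}$ are finite-dimensional.
\end{enumerate}
Each component of $Y$ lies in a section, so the components are as required.

\subsection{$Y$ is not reducible}
Let $T_\sigma=\{t:\sigma\sub\rho_t\}$, and let $T^+_\sigma$ be the projection of $Y\cap D(\sigma)$ to $T$. The sets $T^+_\sigma$ are compact, and
\[
T_{\sigma\cc k}=(T_\sigma\cap T^+_{\sigma\cc k})\setminus\bigcup_{l<k}T^+_{\sigma\cc l},\qquad
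T_{\sigma\cc\infty}=T_\sigma\setminus\bigcup_{l\in\N}T^+_{\sigma\cc l}.
\]
So the sets $T_\sigma$ with $\sigma$ of a given length form a countable partition of $T$ into $G_\delta$-sets.

Call a compactum $S\sub T$ {\sl large} if it projects onto $\Delta^M$ for some infinite $M\sub\N$. The compacta that are not large form a calibrated family. To see this, apply Lemma \ref{basic}(C) to the families $\U_n=\{\{t:t_n\ne z\}:z\in\Delta\}$.

Let $\mathcal P$ be the collection of all compacta
\[
Y(\sigma,S)=Y\cap D(\sigma)\cap(S\times Q),\qquad\text{where $S\sub T_\sigma$ is large.}
\]
Then $Y=Y(\emptyset,T)\in\mathcal P$. By Claim \ref{true}, every member of $\mathcal P$ has positive dimension.

\begin{claim}\label{ramsey}
Let $K_0,K_1,\ldots$ be compacta in $Y$. Every member of $\mathcal P$ contains a member of $\mathcal P$ which either lies in some $K_k$ or misses all of them.
\end{claim}

\begin{proof}
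Let $Y(\sigma,S)$ be given, with $S$ projecting onto $\Delta^M$, $M$ infinite. Pick $n\in M$ with $2n+1\ge|\sigma|$, and let $z$ be the code of $(K_k)$. The compactum $\{t\in S:t_n=z\}$ projects onto $\Delta^{M\setminus\{n\}}$, so it is large. By Lemma \ref{basic}(A), it has a large compact subset $S'$ lying in $T_\tau$ for some $\tau$ of length $2n+2$. Then $\tau\supseteq\sigma$, and $Y(\tau,S')\sub Y(\sigma,S)$.

For $t\in S'$ we have $(\Phi_{2n+1,k})_t=(K_k)_t$ for all $k$. If the last term of $\tau$ is $k\in\N$, then $Y(\tau,S')\sub K_k$. If it is $\infty$, then the definition of $\rho_t$ shows that $Y_t\cap D(\tau)_t$ misses every $(K_k)_t$ for $t\in S'$.
\end{proof}

By Claim \ref{ramsey}, the subcompacta of $Y$ containing no member of $\mathcal P$ form a calibrated family. It includes all zero-dimensional compacta but not $Y$. By Lemma \ref{hull}, $Y$ is not reducible.

\subsection{$Y$ has property (S)}
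Fix $0$-covers $\U_n$ of $Y$. The $M$-sets below refer to these covers.

\begin{claim}\label{hyper}
Let $M\sub\N$ be infinite, $j\in\N$, and $0\le a<b\le1$. There is an $M$-set $W$ such that no section of $Y\setminus W$ meets both $\Pi_a=\{y:y_j=a\}$ and $\Pi_b=\{y:y_j=b\}$.
\end{claim}

\begin{proof}
For an open $W\sub Y$, let $V(W)$ be the open set of those $t$ for which $(Y\setminus W)_t$ misses $\Pi_a$ or misses $\Pi_b$. Split $M$ into infinite sets $M_i$, $i\in\N$, and let $\mathcal V_i=\{V(W):W\text{ is an $M_i$-set}\}$. Let $\A$ be the calibrated family in $T$ that Lemma \ref{basic}(C) associates with $(\mathcal V_i)$.

Consider the sets
\[
G_{c,d}=\{t:\dim(Y_t\cap\Pi_c)\le d\},\qquad c\in\{a,b\},\ d\in\N.
\]
They are $G_\delta$ by (D5), (H) and the upper semicontinuity of $t\mapsto Y_t\cap\Pi_c$. They cover $T$ by (4), since $m_t$ lies in at most one of $\Pi_a$ and $\Pi_b$.

If $S\sub G_{c,d}$ is compact, then $Y\cap(S\times\Pi_c)$ is finite-dimensional by (D3). By (R), it lies in an $M_i$-set for each $i$. So $S$ lies in a member of each $\mathcal V_i$, and $S\in\A$. Lemma \ref{basic}(A) now gives $T\in\A$. Thus $T=\bigcup_iV(W_i)$ for some $M_i$-sets $W_i$, and $W=\bigcup_iW_i$ is as required.
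\end{proof}

Apply Claim \ref{hyper} to all triples $(j,a,b)$ with rational $a<b$, using pairwise disjoint sets $M\sub\N\setminus\{0\}$. Let $W$ be the union of the resulting sets. Each coordinate projection of each section of $Y\setminus W$ contains at most one rational number. So these sections are zero-dimensional, and so is $Y\setminus W$, by (D3). Hence $Y\setminus W$ lies in a member of $\U_0$. This proves (S) and completes the proof of part (i). \qed

\section{Proof of Theorem \ref{examples} {\rm(ii)}}\label{second}

\subsection{The construction}
Choose continuous functions $\phi_m:Q\to[0,1]$, $m\in\N$, such that $\phi_m$ depends only on the first $m$ coordinates and, for any disjoint closed sets $A,B\sub Q$, some $\phi_m$ equals $0$ on $A$ and $1$ on $B$. To obtain them, use pairs of disjoint finite unions of closed rational boxes, and insert constant functions into the list where necessary.

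Let $\Sigma$ be the set of finite sequences $\sigma$ of natural numbers with $\sigma(n)\le n+1$ for all $n<|\sigma|$. Put $J_\emptyset=(0,1)$. Given $J_\tau$, choose pairwise disjoint open intervals $J^+_{\tau\cc r}\sub J_\tau$, $r\le|\tau|+1$, and nonempty open intervals $J_{\tau\cc r}$ with $\overline{J_{\tau\cc r}}\sub J^+_{\tau\cc r}$. For $\sigma\in\Sigma$ of length $n+1$, define the open $n$-cylinders
\[
O(\sigma)=\bigcup_{m<n}\phi_m^{-1}(J_\sigma),\qquad O^+(\sigma)=\bigcup_{m<n}\phi_m^{-1}(J^+_\sigma).
\]
Then $\overline{O(\sigma)}\sub O^+(\sigma)$. Since $n$ numbers cannot meet $n+1$ disjoint intervals,
\begin{enumerate}
\item[(1)] $\bigcap_{r\le n}O^+(\tau\cc r)=\emptyset$ whenever $|\tau|=n$.
\end{enumerate}

Fix $t\in T$, and write $Z_n=F_{n,0}$. At the start of stage $s$ we shall have a sequence $\sigma_s\in\Sigma$ of length $l\le s$, with $\sigma_0=\emptyset$. The free coordinates will be $v_0<\ldots<v_{l-1}$, with $O_{v_n}=O(\sigma_s|(n+1))$. Call $n<l$ {\sl ready} if $\sigma_s(n)\le n$ and $(Z_n)^s_t$ is $v_n$-split.

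\smallskip

{\sl Case 1. No $n$ is ready.} Let $\sigma_{s+1}=\sigma_s\cc0$.

\smallskip

{\sl Case 2. Some $n$ is ready.} Take the least one. Cut $v_n$ against
\[
(Z_n)^s_t\setminus O^+(\sigma_s|(n+1)),
\]
and cut $v_{n+1},\ldots,v_{l-1}$ against $\emptyset$. Let $\sigma_{s+1}=(\sigma_s|n)\cc(\sigma_s(n)+1)$.

\smallskip

In either case, add the free coordinate $s$ with $O_s=O(\sigma_{s+1})$. Let $Y=Y_2$ be the resulting compactum.

\subsection{The sections}
The sequence $(\sigma_s)$ is strictly increasing in the lexicographic order, in which a sequence precedes its proper extensions. Each level of $\Sigma$ is finite. Hence there is an infinite sequence $\rho$ such that, for every $n$, we have $\rho|n\sub\sigma_s$ for all large $s$. By induction, every initial segment of $\sigma_s$ equals $\sigma_{s'}$ for some $s'\le s$. In particular, every $\rho|n$ occurs as some $\sigma_s$.

\begin{claim}\label{ind}
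$\operatorname{Ind}Y_t\le\omega$.
\end{claim}

\begin{proof}
Pick $c\in\bigcap_nJ_{\rho|n}$. Fix $m$, and let $K=Y_t\cap\phi_m^{-1}(c)$. If $\sigma_s=\rho|(n+1)$, then the free coordinates at the start of stage $s$ are $v_0,\ldots,v_n$, and $K\sub O_{v_i}$ for $m<i\le n$. By Lemma \ref{config}(B), $\dim\pi_s(K)\le m+1$. This holds for infinitely many $s$, so $\dim K\le m+1$ by (D4). By the choice of the functions $\phi_m$, any two disjoint closed subsets of $Y_t$ are therefore separated by a finite-dimensional partition.
\end{proof}

It follows that the sections are countable-dimensional, and that the components of $Y$ have $\operatorname{Ind}\le\omega$.

\begin{claim}\label{avoid}
If $(Z_n)_t$ is zero-dimensional, then $Y_t\cap(Z_n)_t=\emptyset$.
\end{claim}

\begin{proof}
From some stage on, $\sigma_s|(n+1)$ and $v_n$ are constant. If $\rho(n)\le n$, then (Z) shows that $n$ is ready at all large stages. Case 2 would then change $\sigma_s|(n+1)$. So $\rho(n)=n+1$.

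Let $\tau=\rho|n$. The sequence $\tau\cc(r+1)$ can occur as $\sigma_{s+1}$ only if $\tau\cc r\sub\sigma_s$ and $v_n$ is cut at stage $s$ against $(Z_n)^s_t\setminus O^+(\tau\cc r)$. In that case $\tau\cc r$ has also occurred. Since $\tau\cc(n+1)$ occurs, such a cut is made for every $r\le n$. Thus $Y_t\cap(Z_n)_t\sub O^+(\tau\cc r)$ for all $r\le n$, and the claim follows from (1).
\end{proof}

\subsection{$Y$ does not have property (S)}
Let
\[
\U_n=\bigl\{\{(t,y)\in Y:t_n\ne z\}:z\in\Delta\bigr\}.
\]
Let $C\sub Y$ be a zero-dimensional compactum, and let $z$ be the code of $(C,C,\ldots)$. If $t_n=z$, then $(Z_n)_t=C_t\sub Y_t$, so $C_t=\emptyset$ by Claim \ref{avoid}. Hence $\U_n$ is a $0$-cover.

A selection from these covers is given by points $z_n\in\Delta$. It misses the nonempty set $\{t\}\times Y_t$, where $t=(z_n)_{n\in\N}$. So (S) fails. Together with Lemma \ref{sections}, this completes the proof of Theorem \ref{examples}. \qed

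\section{Comments}

\subsection{The assumptions on $\varphi$}\label{hyp}
Let $X=Y=[0,1]$, and let $I$ be the calibrated $\sigma$-ideal generated by the compact Lebesgue null sets. Let $B$ be a dense null $G_\delta$-set, so that $B\notin I$, and let $f:B\to Y$ be the inclusion. Write $Y\setminus B=\bigcup_nK_n$, where the sets $K_n$ are compact and their diameters tend to $0$.

Let $\mathcal C$ consist of the null compacta and the compact subsets of the sets $K_n$. This family is hereditary. It is $G_\delta$, because $\bigcup_nK(K_n)$ together with the singletons is closed. Every calibrated family containing $\mathcal C$ contains $Y$. Nevertheless,
\[
\mathcal C\sub\mathcal C'=\{C\in K(Y):f^{-1}(C)\in I\}.
\]
The indicator function of $K(Y)\setminus\mathcal C$ satisfies all our assumptions except subadditivity. That of $K(Y)\setminus\mathcal C'$ satisfies all except the $G_\delta$ condition. Theorem \ref{criterion}(B) fails for both.

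\subsection{Property (S) and selection principles}\label{selection}
The principle $\mathsf S_1(\OO_{\mathsf{kfd}},\OO)$ of \cite{BS2} is defined like (S), but with covers in which every finite-dimensional compactum lies in a member. It clearly follows from (S). Conversely, given $0$-covers $\U_n$, split $\N$ into infinite sets $M_i$. By (R), for each $i$ the $M_i$-sets form a cover of the latter kind. A selection from these covers gives a selection from the families $\U_n$.

It is known that this principle implies property $C$, cf.\ \cite{BS2}. Indeed, the unions of the disjoint open families refining a given open cover form a $0$-cover. The failure of the converse for general metrizable spaces is recorded in \cite{BS1}. The space $Y_2$ is a compact counterexample.

\subsection{The class $\R_1$ does not suffice}
One might hope to replace reducibility in Theorem \ref{range} by membership in $\R_1$. A variant of $Y_1$ shows that this is impossible.

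Change Step 2 in Section \ref{first} so that the path stops as soon as it reaches a node ending with $\infty$. The coordinate added at such a stage gets $O_s=Q$, is assigned to no node, and is never cut. Let $Y$ be the resulting compactum, and terminate $\rho_t$ at its first term $\infty$, if there is one. Claim \ref{true} remains valid for true nodes with finite terms. If $\rho_t$ terminates at a node $\tau$, then no coordinate is assigned to an extension of $\tau$. The proof of that claim then applies to $K=Y_t$ and shows that $Y_t$ is finite-dimensional.

We first check that $Y\notin\R_1$. Suppose that $Y=\bigcup_nG_n$, where each $G_n$ is $G_\delta$. Choose $t$ so that each $t_n$ codes a sequence of compacta with union $Y\setminus G_n$. If $\rho_t$ were infinite, then $(t,m_t)$ would lie in no $G_n$. So $\rho_t=\sigma\cc\infty$, where $|\sigma|=2n+1$ for some $n$. Then $G_n$ contains the compactum $\{t\}\times(Y_t\cap D(\sigma)_t)$, which has positive dimension.

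On the other hand, $T_\sigma$ is locally closed when $\sigma$ has finite terms. Hence
\[
F=\bigcup_{\sigma\in\N^{<\N}}\bigl(Y\cap(T_\sigma\times Q)\bigr)\setminus D(\sigma)
\]
is a countable union of compacta with finite-dimensional sections. Each section of the $G_\delta$-set $Y\setminus F$ is finite-dimensional too, since it equals $\{m_t\}$ when $\rho_t$ is infinite. By (D3), compacta with finite-dimensional sections are countable-dimensional, and so belong to $\R_1$. Thus $Y\in\R_2\setminus\R_1$.

We do not know whether the classes $\R_\alpha$ continue to increase for $\alpha\geq2$.

\end{document}
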